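# Wave fronts travel below the pinning threshold in arrays of Murali–Lakshmanan–Chua circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain of resistively coupled Murali–Lakshmanan–Chua (MLC) circuits is a discrete FitzHugh–Nagumo medium, in general without a comparison principle. Front propagation in it has been attributed, on numerical evidence, to a loss of stability of stationary fronts combined with a basin effect. We treat the infinite unforced chain analytically. For the standard parameters, the pinned front is exponentially stable at every coupling $D<D_c=450/961$, and no stationary front exists for $D>D_c$. We prove that exact travelling fronts exist for every $D>D_c-\delta$, with some $\delta>0$, and that their speeds are bounded away from zero near $D_c$. Moving fronts therefore coexist with stable pinned fronts. Coexistence and the speed gap are also proved for general three-segment characteristics, whenever the slowest relaxation mode of the front is an oscillation of its wake. No small parameter is used.

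## I. Introduction

Chains of coupled bistable units describe myelinated nerves, cardiac tissue, chemical reactors, dislocations and electronic networks. At weak coupling their fronts are pinned by the lattice [Keener, 1987]. When each cell has one variable, a comparison principle organizes the theory. The front speed is unique and depends continuously on the parameters, so moving and pinned fronts do not coexist [Zinner, 1992; Mallet-Paret, 1999]. Pinning regions for piecewise linear characteristics were computed by Fáth [1998] and Elmer [2006].

With two variables per cell, a moving front is expected to survive inside the pinning region. This is the distinction between dynamic and static Peierls stresses [Atkinson & Cabrera, 1965]. For chains with inertia, it is supported by transform solutions of piecewise linear models, evaluated numerically, and by simulations and approximate reductions [Carpio & Bonilla, 2003; Carpio, 2004; Rosakis & Vainchtein, 2013]. Exact examples can be made by fitting the nonlinearity to a prescribed profile [Flach *et al.*, 1999].

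For FitzHugh–Nagumo lattices, Elmer & Van Vleck [2005] derived candidate waves for a discontinuous characteristic. Existence theorems for pulses use slow recovery or strong coupling [Hupkes & Sandstede, 2010; Schouten-Straatman & Hupkes, 2019]. The onset of front motion in symmetric arrays was explored by Pazó & Pérez-Muñuzuri [2003] and Balmforth *et al.* [2005].

Muruganandam, Murali and Lakshmanan [1999] observed propagation for $D>0.4$ in a chain of 100 MLC circuits. From a study of five cells, they attributed it to a loss of linear stability at $D=0.4703$ and to the shrinking of a basin of attraction. This leaves open whether a front can travel indefinitely through a medium that has a stable pinned front at every site.

We prove that it can. To our knowledge, this is the first proof of such coexistence, with a speed gap, for a prescribed continuous nonlinearity in a dissipative lattice away from singular limits.

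The model and the theorem are given in Sec. II, and the stationary fronts in Sec. III. In Sec. IV we construct travelling fronts and show that their speed can vanish at $D_c$ only if a released front stops after exactly one step. Sec. V excludes this, and Sec. VI gives our conclusions.

## II. Arrays of MLC circuits

### A. One-dimensional array

The unforced chain is
$$\dot x_n=y_n-h(x_n)+D\Delta x_n,\qquad \dot y_n=-\sigma y_n-\beta x_n,\qquad n\in\mathbb Z,\tag{1}$$
where $\Delta x_n=x_{n+1}-2x_n+x_{n-1}$ and $D,\sigma,\beta>0$. The function $h$ is continuous and piecewise linear. It has break points $a_-<a_+$ and slopes $m_1,m_0,m_2$ from left to right.

Put $b=\beta/\sigma$ and $g(x)=h(x)+bx$. Denote the slopes of $g$ by $\mu_-,\mu_0,\mu_+$, and let $W'=g$. We assume throughout that $g$ has zeros $p_-<a_-<p_0<a_+<p_+$ and that
$$m_1,m_2>0,\qquad \beta\le\sigma^2,\qquad \Lambda:=W(p_-)-W(p_+)>0 .$$
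The rest states of a cell at $p_\pm$ are called $P^\pm$.

The *standard parameters* of Muruganandam *et al.* are $\beta=\sigma=1$ and $(m_0,m_1,m_2)=(-2.25,1.5,0.25)$, with $(p_-,a_-,a_+,p_+)=(-1.5,-1,1.5,3)$.

A *stationary front* is a steady state that tends to $P^\pm$ as $n\to\mp\infty$. A *travelling front* is a solution whose $n$th cell has the state $U_n(t)=\Phi(t-nT)$, where $T>0$ and $\Phi(\pm\infty)=P^\pm$. Its speed is $1/T$.

### B. Main result

Write
$$w=a_+-a_-,\quad \ell_-=a_--p_-,\quad \ell_+=p_+-a_-,\quad L=p_+-a_+,\quad \kappa_\pm=\mu_\pm-\mu_0 .$$
With $J=w+2\Lambda/(\kappa_+w)$, define
$$D_c=\frac{\mu_-\ell_-(\ell_-+J)}{J^2},\qquad D'=\frac{\mu_+\ell_+L}{w^2},\qquad D''=\frac{\mu_+\kappa_+L^2}{8\Lambda},$$
and $\mathcal D=(D_c,D']\cup(D'',\infty)$. For the standard parameters, $\Lambda=15/8$, $J=3.1$, $D'=6/5$ and $D''=15/32$. Hence
$$D_c=450/961=0.46826\ldots,\qquad \mathcal D=(D_c,\infty).$$

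Let $\eta>0$ be the root of
$$\sum_\pm\sqrt{(\mu_\pm+\eta)(\mu_\pm+\eta+4D_c)}=\kappa_++\kappa_- ,\tag{2}$$
and let $\lambda>0>-\lambda'$ be the roots of $z^2+(\sigma-b-\eta)z-\sigma\eta$. These are the growth and decay exponents of the localized mode of the front at $D_c$ (Sec. III A). We say that the array has an *oscillating wake* if
$$m_2<m_1,\qquad (\sigma-m_2)^2<4\beta,\qquad \sigma+m_2<2\lambda'.\tag{3}$$
Thus $P^+$ is a focus that relaxes more slowly than both $P^-$ and the localized mode.

**Theorem.**

1. *For $0<D<D_c$ there is a stationary front that is exponentially stable in the supremum norm, at a rate independent of $D$. For $D\in\mathcal D$ there is no stationary front.*
2. *For every $D\in\mathcal D$ there is a travelling front.*
3. *Suppose that the parameters are the standard ones, or that (3) holds. Then there are $\delta,c_0>0$ such that, for $|D-D_c|<\delta$, a travelling front exists and every travelling front has speed at least $c_0$.*

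Part 3 is the main result. Part 1 is a static calculation of the kind made by Fáth and Elmer.

### C. Energy and decay

We also use the deformed characteristics
$$g_s(x)=(1-s)g(x)+s\mu_+(x-p_+),\qquad 0\le s\le1,$$
with primitives $W_s$. On $[p_-,p_+]$ we have $g_s\le g$, strictly on $[p_-,a_+)$ if $s>0$.

Put $v_n=y_n+bx_n$ and $G_n=g_s(x_n)-D\Delta x_n$. The equations become
$$\dot x=v-G,\qquad \dot v=-(\sigma-b)v-bG.\tag{4}$$
The energy $\sum[W_s(x_n)+\frac D2(x_{n+1}-x_n)^2+v_n^2/2b]$ is a circuit Lyapunov function of the type introduced by Brayton & Moser [1964]. Its dissipation density is
$$Q_n=G_n^2+\frac{\sigma-b}{b}v_n^2\ge0 .$$
By (4), a solution that is bounded for $t\in\mathbb R$ and has $G\equiv0$ is stationary.

**Lemma 1.** *Let $\rho_n^\pm=(x_n-p_\pm)^2+(y_n+bp_\pm)^2/\beta$. There are $\gamma,\varepsilon,K>0$, uniform in $s$ and in bounded $D$, such that every solution bounded on $(-\infty,t]$ satisfies*
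$$\rho_j^+(t)\le K\sum_ne^{-\varepsilon|n-j|}\int_{-\infty}^te^{-\gamma(t-t')}\mathbf 1\{x_n(t')<a_+\}\,dt'.\tag{5}$$
*For $s=0$ the same holds for $\rho^-$, with $\mathbf 1\{x_n>a_-\}$.*

*Proof.* Take $0<\gamma<\min(m_1,m_2,\sigma)$ and $u=x-p_+$. Since $2u\Delta u\le\Delta(u^2)$,
$$\dot\rho_n^+\le-2\gamma\rho_n^++D\Delta(u^2)_n+K\mathbf 1\{x_n<a_+\}.\tag{6}$$
Choose $\varepsilon$ with $2D(\cosh\varepsilon-1)\le\gamma$. Multiply by $e^{-\varepsilon|n-j|}$, sum by parts and integrate. The proof for $\rho^-$ is the same. ∎

## III. Stationary fronts and propagation failure

### A. The pinned front and its stability

For $\mu>0$, let $r(\mu)\in(0,1)$ solve $D(1-r)^2=\mu r$, and put
$$k(\mu)=D(1-r)=\tfrac12\big(\sqrt{\mu^2+4D\mu}-\mu\big).$$
The root $r$ increases with $D$, and $k$ increases with $\mu$. Write $r_\pm,k_\pm$ for the values at $\mu_\pm$, and consider
$$\bar x_n=p_+-(p_+-\bar x_0)r_+^{-n}\ \ (n\le0),\qquad \bar x_n=p_-+(\bar x_0-p_-)r_-^{n}\ \ (n\ge-1).$$
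The two formulas agree at $n=-1$ when
$$\frac{\bar x_0-p_-}{p_+-\bar x_0}=\sqrt{\frac{\mu_+r_+r_-}{\mu_-}},\qquad\text{and then}\qquad \frac{p_+-\bar x_{-1}}{\bar x_{-1}-p_-}=\sqrt{\frac{\mu_-r_+r_-}{\mu_+}} .$$
So $\bar x_0$ increases with $D$, while $\bar x_{-1}$ decreases.

The identities $\kappa_+w=\mu_+\ell_++\mu_-\ell_-$ and $2\Lambda=\mu_+\ell_+^2-\mu_-\ell_-^2-\kappa_+w^2$ give $D_cJ^2=\mu_+\ell_+(\ell_+-J)$. At $D=D_c$, therefore,
$$r_+=1-J/\ell_+,\qquad r_-=\ell_-/(\ell_-+J),\qquad \bar x_0=a_-,\qquad \bar x_{-1}=a_-+J>a_+ .$$
We call this state the *marginal front* $S$. Since $r_+=1-w/\ell_+$ at $D'$, we have $D'>D_c$.

For $D<D_c$, every cell of $\bar x$ lies strictly inside an outer segment, so $\bar x$ is a stationary front. Small deviations from it obey (6) without the last term. This proves the stability claimed in part 1.

The branch thus ends when a cell reaches a break point, with no eigenvalue approaching the imaginary axis. The five-cell table of Muruganandam *et al.* shows the same event: it lists a cell at $-1.0002$ for $D=0.47$.

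At $D=D_c$, let $H=-D\Delta+\operatorname{diag}(\ldots,\mu_+,\mu_0,\mu_-,\ldots)$, with $\mu_0$ at cell 0. Define the increasing function
$$\Gamma(\zeta)=\mu_0+\zeta+k(\mu_++\zeta)+k(\mu_-+\zeta).$$
The proof of Lemma 2 below shows that $\Gamma(0)<0$. Equation (2) says $\Gamma(\eta)=0$, so it has a unique positive root. Moreover,
$$H\psi=-\eta\psi,\qquad \psi_{\mp n}=r(\mu_\pm+\eta)^n\quad(n\ge0).$$
On sequences that vanish at cell 0 we have $H\ge\min\mu_\pm$. By the min-max principle, the same holds on $\psi^\perp$. In the mode $\psi$, the linear system (4) with $G=Hu$ has exponents $\lambda$ and $-\lambda'$.

### B. Absence of other blocking states

Steady states solve $D\Delta x=g_s(x)$. By the maximum principle, the bounded ones take values in $[p_-,p_+]$.

**Lemma 2.** *Let $D\in\mathcal D\cup\{D_c\}$. Let $x\not\equiv p_+$ be a bounded steady state with $x_n\ge a_+$ for all sufficiently negative $n$. Then $D=D_c$, $s=0$, and $x$ is a translate of $S$.*

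*Proof.* Up to and including the first cell below $a_+$, we have $x_n=p_+-Ar_+^{-n}$ with $A>0$.

Suppose first that $D_c\le D\le D'$, so that $\xi^*:=p_+-r_+\ell_+\ge a_+$. Label the cells so that $\xi=x_0\in[a_-,\xi^*)$ and the formula holds for $n\le0$. Put
$$Z_n=D[(x_{n+1}-p_-)-r_-(x_n-p_-)].$$
Then $Z_n-Z_{n-1}/r_-=g_s(x_n)-\mu_-(x_n-p_-)\le0$, so boundedness requires $Z_0\ge0$. On the other hand,
$$Z_0=g_s(\xi)-g(\xi)-R(\xi),\qquad R(\xi)=k_+(p_+-\xi)-k_-(\xi-p_-)-g(\xi).$$

The function $R$ is concave on $[a_-,\xi^*]$, and
$$R(a_-)=(k_++k_-+\mu_-)(\bar x_0-a_-),\qquad R(\xi^*)=r_-R(a_-).$$
The second identity is the recursion for $Z$ in the case $s=0$, $x_0=a_-$. If $D>D_c$, then $R>0$ throughout, which is impossible. If $D=D_c$, then $R$ vanishes at both ends and is positive between them, because it has a corner at $a_+$. In particular $\Gamma(0)=-R'(a_-+0)<0$. Now $Z_0\ge0$ forces $\xi=a_-$ and $s=0$.

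Suppose next that $D>D''$. With $d_n=x_{n-1}-x_n$, summation of the steady equation gives
$$\tfrac D2d_md_{m+1}=-\sum_{n\le m}d_n\,\tfrac12\big(g_s(x_{n-1})+g_s(x_n)\big).\tag{7}$$
While $x$ decreases, the sum is a trapezoidal approximation of $\int_{x_m}^{p_+}g_s$. Only the convex corner at $a_+$ gives a positive error. If $z=p_+-x_n$ at the step that crosses $a_+$, this error is at most
$$\tfrac12\kappa_+(L-r_+z)(z-L)\le\frac{\kappa_+L^2(1-r_+)^2}{8r_+}=\frac{\Lambda D''}{D}<\Lambda .$$

Let $x_m$ be the first local minimum, or let $m\to\infty$ if there is none. The left side of (7) is then nonpositive, and $g_s(x_m)\ge0$. Hence $x_m\in[p_-,p_0]$ and $-\int_{x_m}^{p_+}g_s\ge\Lambda$. So the right side of (7) is positive, a contradiction. ∎

This completes the proof of part 1.

### C. Barriers

Call an open half-line $I$ with endpoint $\theta$ a *barrier* if no bounded steady state has $x_0=\theta$ and $x_n\in\bar I$ for all $n<0$. By Lemma 2, $(a_+,\infty)$ is a barrier for $D\in\mathcal D\cup\{D_c\}$.

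**Lemma 3.** *Let $x(t)$ be a uniformly bounded path of sequences, continuous in each cell, that converges cellwise to $Y$ as $t\to\infty$. Suppose that every cellwise limit of translates $x_{\cdot+n_j}(t_j)$, with $t_j\to\infty$, is a steady state. If $I$ is a barrier and $Y_n\in I$ for $n\ge n_0$, then for all large $t$ we have $x_n(t)\in I$ for all $n\ge n_0$.*

*Proof.* Otherwise $x_{m_j}(t_j)\notin I$ for some $t_j\to\infty$ and $m_j\ge n_0$. Let $t_j'\ge t_j$ be the last time at which one of the cells $n_0,\ldots,m_j$, say $n_j$, is outside $I$. At that time all these cells are in $\bar I$, and $x_{n_j}=\theta$. Cellwise convergence gives $n_j\to\infty$. A limit of $x_{\cdot+n_j}(t_j')$ now contradicts the definition of a barrier. ∎

**Lemma 4.** *For $D=D_c$ and $s=0$, some half-line $(-\infty,\theta)$ with $p_-<\theta<a_-$ is a barrier.*

*Proof.* Let $X^\theta$ solve the steady recursion, with $X_n^\theta=p_-+(\theta-p_-)r_-^{-n}$ for $n\le0$. It suffices to find one unbounded $X^\theta$.

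Suppose that all are bounded. As $\theta\uparrow a_-$, we have $X_n^\theta\to S_{-n}$. Lemma 3 gives $X_n^\theta>a_+$ for all $n\ge1$ when $\theta$ is near $a_-$. By Lemma 2, each of these uncountably many sequences is a reflected translate of $S$. This is impossible. ∎

## IV. Propagation phenomenon

### A. Construction of travelling fronts

For a solution $(x_n,v_n)=\Phi(t-nT)$, with $\Phi=(\phi,\chi)$, put
$$\mathcal H(t)=W_s(\phi)+\frac{\chi^2}{2b}+\frac D2\big(\phi(t)-\phi(t-T)\big)^2+D\int_{t-T}^t\big(\phi(t')-\phi(t'+T)\big)\phi'(t')\,dt'.$$
Differentiation gives
$$\mathcal H'=G_0\phi'+\chi\chi'/b=-Q_0.\tag{8}$$
Identities of this type are discussed by Bakker & Scheel [2018].

A bounded solution of this form is a *half front* if
$$\phi(0)=a_+,\qquad \phi\ge a_+\ \text{on }[0,\infty),\qquad \int_{\mathbb R}Q_0\,dt\le\Lambda_s:=W_s(p_-)-W_s(p_+).$$
By Lemma 1, half fronts are uniformly bounded and satisfy $\Phi(+\infty)=P^+$.

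For $s=0$, half fronts are exactly the travelling fronts, up to a time shift. A travelling front dissipates $\Lambda$ by (8), so it gives a half front. Conversely, finite dissipation makes every limit of $\Phi(\cdot+t_j)$, $t_j\to-\infty$, a rest state. By connectedness, $\phi$ tends to a single zero $p$ of $g$. By (8), $W(p_+)<W(p)\le W(p_-)$, so $p=p_-$.

**Proposition 1.** *Let $D>0$, and let $T_1$ be large. Then either (1) has a travelling front, or for some $s$ there is a half front with $T=T_1$.*

The proof uses truncation and continuation, in the spirit of Berestycki *et al.* [1985] and Zinner [1992]. We need the following theorem of Browder [1960]. If $B\subset\mathbb R^d$ is a closed ball and $F:[0,1]\times B\to B$ is continuous, then $\{(\tau,z):F(\tau,z)=z\}$ contains a connected set that meets both $\tau=0$ and $\tau=1$.

*Proof.* Evolve the cells $-N,\ldots,N$ for time $T$, holding $x_{-N-1}=p_+$ and $x_{N+1}=p_-$. Then discard cell $-N$, shift the others one place to the left, and put cell $N$ at $P^-$.

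During the evolution, $\frac d{dt}\sum\rho_n^-\le-\gamma\sum\rho_n^-+C_N$, and the shift does not increase this sum. So the resulting map preserves a large ball, for all $s$ and $T$.

A fixed point defines a profile by $\Phi(t-nT)=U_n(t)$. It solves the wave equations on $(-NT,t_e)$, where $t_e=(N+1)T$. We extend it by $P^-$ before this interval and by $P^+$ after it. By (8), $\mathcal H\le W_s(p_-)$ on the interval.

Estimate (5) remains valid for this profile. Held cells satisfy (6) if $K$ is large, and resetting a cell to $P^+$ only lowers $\rho^+$. The profiles are therefore bounded uniformly in $N$.

Let $(s,T)$ run along the segments from $(1,T_1)$ to $(0,T_1)$ and then to $(0,T_0)$, with $T_0$ small. We examine the two ends.

- At $s=1$ the free cells are linear, so only the cells held at $P^-$ contribute to (5). For large $N$ this gives $\inf_{t\ge0}\phi>a_+$.
- At $(0,T_0)$, let $M=\sup_te^{(t_e-t)/T_0}|\Phi(t)-P^-|$. For $t<t_e$ we have $|\Phi'(t)|\le C\max_{|j|\le1}|\Phi(t+jT_0)-P^-|$. Integration bounds the supremum over $t\le t_e$ by $CeT_0M$. If $CeT_0<1$, then $M=|P^+-P^-|$. Hence $\phi(0)<a_+$ for large $N$.

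By Browder's theorem, some fixed point on the path has $\inf_{t\ge0}\phi=a_+$. By (5), the infimum is attained at a time bounded independently of $N$. A subsequential limit as $N\to\infty$ is, after a time shift, a half front. It has $s=0$ or $T=T_1$. ∎

### B. The limit of slow fronts

A *one-step orbit* is a solution of (1) at $D=D_c$ that converges in $\ell^2$ to $S$ as $t\to-\infty$, and to the translate $(S_{n-1})$ as $t\to+\infty$. We also require $x(t)=S+Ae^{\lambda t}\psi$, with $A>0$, for all sufficiently negative $t$.

For $u=x-S\in\ell^2$, the energy relative to $S$ is
$$E=\sum_n\Big[w_n(u_n)+\frac D2(u_{n+1}-u_n)^2+\frac{v_n^2}{2b}\Big],\qquad w_n(u)=\int_0^u[g(S_n+u')-g(S_n)]\,du'.$$
It satisfies $\dot E=-\sum Q_n$. A telescoping sum shows that $E=-j\Lambda$ at $(S_{n-j})$. A one-step orbit therefore dissipates exactly $\Lambda$.

**Proposition 2.** *Suppose that there are half fronts with $T_j\to\infty$ and $D_j\to D\in\mathcal D\cup\{D_c\}$. Then $D=D_c$, and a one-step orbit exists.*

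*Proof.* Along a subsequence, $s_j\to s$ and the lattice solutions converge locally to a bounded solution $U$ on $\mathbb R$. It has $x_0(0)=a_+$, and $x_n(t)\ge a_+$ for all $n<0$ and all $t$.

For fixed $M$, the intervals $[-M,M]-nT_j$ are eventually disjoint. Hence
$$\sum_n\int_{\mathbb R}Q_n\,dt\le\Lambda_s .$$
It follows that all limits of space translates of $U(t)$, as $|t|\to\infty$, are steady states. The cellwise limit sets of $U$ at $t=\pm\infty$ are connected, and by Lemma 2 they are countable. Each is thus a single state, either $P^+$ or a translate of $S$. Lemma 3 applies in both time directions.

*The past.* If the limit at $-\infty$ were $P^+$, Lemma 3 would put all cells in $[a_+,\infty)$ at early times. Then (5) would give $U\equiv P^+$, contrary to $x_0(0)=a_+$. So $D=D_c$ and $s=0$, and after relabelling the limit is $S$. Also $U\not\equiv S$, because $S$ omits the value $a_+$.

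By Lemmas 3 and 4, at early times every cell $n\ne0$ lies in the same outer segment as $S_n$. Lemma 1 then gives uniform exponential tails. So $U\to S$ in $\ell^2$, and $E\le0$.

If $u_0\le0$ at such a time, $E$ would be a positive definite quadratic form, which would force $U=S$. Therefore $u_0>0$ and $G=Hu$ at all early times. On $\psi^\perp$ the energy is positive definite, nonincreasing, and zero at $-\infty$. That component vanishes, and $u=Ae^{\lambda t}\psi$ with $A>0$.

*The future.* We have $U(t)-S\in\ell^2$ for all $t$, so Lemma 3 rules out the limit $P^+$. The limit is some $(S_{n-j})$. By Lemmas 3 and 4, the two half-chains beside cell $j$ are eventually linear. They are exponentially stable in $\ell^2$, and the deviation of cell $j$, which drives them, tends to zero. So the convergence holds in $\ell^2$.

The total dissipation $j\Lambda$ lies in $(0,\Lambda]$, and hence $j=1$. ∎

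For $D\in\mathcal D$, Proposition 2 bounds $T$ over all half fronts, and Proposition 1 then proves part 2. If there is no one-step orbit, the bound holds uniformly for $D$ on both sides of $D_c$. To prove part 3, it therefore remains to exclude one-step orbits.

## V. Propagation below the pinning threshold

Suppose that a one-step orbit exists. Relabel the cells so that its *final* state is $S$, and put $u=x-S$.

### A. Arrays with an oscillating wake

Assume (3). We show that a front stopping on the break point must settle faster than its wake allows.

Choose the time origin so late that, for $t\ge0$, $x_0<a_+$ and all other cells lie in their outer segments. Let $u^\pm\ge0$ be the positive and negative parts of $u_0$. Then $G=Hu-\kappa_-u^-e_0$, where $e_0$ is the unit vector at cell 0. The Laplace transform of (1) is
$$(H+\zeta(z))\hat u=u(0)+\frac{y(0)+bS}{z+\sigma}+\kappa_-\hat u^-e_0,\qquad \zeta(z)=z-b+\frac{\beta}{z+\sigma}.\tag{9}$$

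The equation $\zeta(z)=\eta$ has the roots $\lambda$ and $-\lambda'$, and $\lambda'<\sigma$. By (3), the function
$$\zeta(z)+\mu_+=\frac{(z+m_2)(z+\sigma)+\beta}{z+\sigma}$$
is positive for real $z>-\sigma$. It has a simple nonreal zero $z_*$, with $\operatorname{Re}z_*=-(\sigma+m_2)/2$.

Eliminating the two half-chains from (9) gives
$$\mathsf A\hat u^++\mathsf B\hat u^-=\mathsf F,\qquad \mathsf A=-\Gamma(\zeta(z)),\qquad \mathsf B=\Gamma(\zeta(z))+\kappa_- .\tag{10}$$
The functions $\mathsf A,\mathsf B,\mathsf F$ are analytic near the real interval $(-\sigma,\infty)$. On $(-\lambda',0]$ we have $-\mu_-<-\mu_+<\zeta<\eta$, so both $\mathsf A$ and $\mathsf B$ are positive there.

*Fast decay of cell 0.* We adapt Landau's argument for transforms of positive functions [Widder, 1941]. Let $z_0\le0$ be the abscissa of convergence of $\int_0^\infty e^{-zt}|u_0|\,dt$, and suppose that $z_0>-\lambda'$.

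Choose $\varrho>0$ small, and then $z_1\in(z_0,z_0+\varrho)$. The Taylor coefficients in powers of $z_1-z$ then satisfy
$$\sum_{j\ge1}|\mathsf A_j|\varrho^j\le\tfrac12\mathsf A_0,\qquad \sum_{j\ge1}|\mathsf B_j|\varrho^j\le\tfrac12\mathsf B_0,\qquad \sum_j|\mathsf F_j|\varrho^j<\infty .$$
The coefficients of $\hat u^\pm$ are $c_j^\pm=\int t^je^{-z_1t}u^\pm dt/j!\ge0$. Compare coefficients in (10), multiply by $\varrho^j$, and sum to any finite order. This gives
$$\tfrac12\sum_j(\mathsf A_0c_j^++\mathsf B_0c_j^-)\varrho^j\le\sum_j|\mathsf F_j|\varrho^j .$$
By monotone convergence, the Laplace integral converges at $z_1-\varrho<z_0$. This is a contradiction, so $z_0\le-\lambda'$.

*The wake.* Choose $\gamma'$ with
$$(\sigma+m_2)/2<\gamma'<\min\{\lambda',(\sigma+m_1)/2\}.$$
The transforms $\hat u^\pm$ are analytic for $\operatorname{Re}z>-\gamma'$. So is $\hat u_1$, because $\zeta+\mu$ has no zero there for any $\mu\ge\mu_-$. Solving (9) successively for $\hat u_{-1},\hat u_{-2},\ldots$ continues each of them analytically to this half-plane.

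Since $\|\dot x\|=O(e^{\lambda t})$ in the past, the two-sided transforms
$$X_n(z)=\int_{\mathbb R}e^{-zt}\dot x_n\,dt$$
converge for $0<\operatorname{Re}z<\lambda$. For $n\le0$ they continue to the strip $-\gamma'<\operatorname{Re}z<\lambda$.

Cells far to the left stay in the right segment for all time. For these cells and real $z\in(0,\lambda)$, boundedness in $n$ gives $X_{n-1}=r(\mu_++\zeta)X_n$. If $X_n\not\equiv0$, the quotient $\omega=X_{n-1}/X_n$ is meromorphic in the strip and satisfies
$$D(1-\omega)^2/\omega=\mu_++\zeta .$$
Every zero of the left side has even order, whereas $z_*$ is a simple zero of the right side.

Hence all cells far to the left are constant in time. Equation (1) then makes each successive cell constant, a contradiction. This proves part 3 under (3).

As an example, take the standard diode with $\beta=\sigma\in[1.6,4.48]$. The first two inequalities in (3) hold. The third is $\zeta(-(\sigma+m_2)/2)<\eta$. Its left side decreases with $\sigma$ and is below $0.446$ at $\sigma=1.6$, while $\eta>0.456$. So (3) holds throughout this range.

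### B. A case study: the standard parameters

For $\beta=\sigma=1$ the last inequality in (3) fails, and we use the energy balance instead. Here
$$\dot u=v-G,\qquad \dot v=-G,\qquad \dot E=-\|G\|^2,\qquad E(+\infty)=0 .$$
We have $D=450/961$, $r_+=9/40$, $r_-=5/36$, and
$$(S_{-2},S_{-1},S_0,S_1)=(2.7975,\ 2.1,\ -1,\ -103/72).$$
Equation (2) gives, each to within $10^{-4}$,
$$\eta=0.4564,\quad \lambda=0.9413,\quad \psi_{-1}=0.1831,\quad \psi_1=0.1221,\quad \|\psi\|^2=1.0498 .$$

*The state after release.* Let $t=0$ be the time at which cell $-1$ first reaches $a_+$. The exponential formula for the orbit holds until then, because $S_1+2.5\psi_1<a_-$. Thus
$$u_n(0)=S_{n+1}-S_n+2.5\psi_{n+1},\qquad v_n(0)=2.5(\eta/\lambda)\psi_{n+1}>0,$$
$$E(0)=\Lambda-\frac{6.25\,\eta^2\|\psi\|^2}{2\lambda}<1.15 .$$
In particular, $u_0(0)<-0.125$, $v_0(0)<0.149$ and $\dot x_{-1}(0)=2.5\lambda>2.35$.

Put $q=\langle\psi,\lambda u+v\rangle$ and $f=Hu-G$. Since $\lambda^2=\eta(1+\lambda)$,
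$$\dot q=\lambda q+(1+\lambda)\langle\psi,f\rangle.\tag{11}$$
We have $f_n\ge0$ for $n>0$, because $\mu_-$ is the largest slope. Also $f_0\ge0$ if $x_0\le a_+$, and $f_n=0$ for $n<0$ if $x_n\ge a_+$.

Geometric series give $\sum\psi_n\psi_{n+1}\approx0.3134$ and $\sum\psi_n(S_n-S_{n+1})\approx1.0300$. Hence $q(0)>0.14$. The Appendix proves that, along our orbit,
$$q(t)>0.21\quad\Longrightarrow\quad E(t)>0.55.\tag{12}$$

*No further switching before $t=2$.* Let $t_*$ be the first time in $(0,2]$ at which some cell $n\le0$ equals $a_+$. Put $t_*=2$ if there is no such time. Let $I=\int_0^{t_*}\|G\|^2dt$, so that $I<1.15$.

By (11), $q(t_*)>0.14e^{\lambda t_*}$. If $t_*\ge1$, then (12) gives $I<0.6$. In either case,
$$t_*I\le1.2,\qquad \tfrac13\big((1+t_*)^3-1\big)I\le5.2 .$$
Apply the Cauchy–Schwarz inequality to
$$v(t)=v(0)-\int_0^tG\,dt',\qquad u(t)=u(0)+tv(0)-\int_0^t(1+t-t')G\,dt'.$$
This excludes each possible contact at $t_*$.

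- Cell 0 would need $u_0=2.5$. But $u_0\le-0.125+0.298+\sqrt{5.2}<2.46$.
- A cell $n\le-2$ would have $\dot x_n\le0$ and $\Delta x_n\ge0$, so $v_n\le g(a_+)=-1.875$. But $v_n\ge-\sqrt{1.2}$.
- Cell $-1$ would have $\dot x_{-1}\le0$. Since $x_{-1}(t_*)=x_{-1}(0)$, the change in $\dot x_{-1}$ equals the change in $v_{-1}+D(u_0+u_{-2})$. Thus $\dot x_{-1}>2.35-\sqrt{1.2+10.4D^2}>0$.

So $t_*=2$ and $I<0.6$.

*The dissipation is too large.* On $[0,2]$ we have $G_{-1}=\langle\mathbf h,u\rangle$, where $\mathbf h=(-D,M,-D)$ on the cells $(-2,-1,0)$ and $M=1.25+2D$. Take $\omega(t)=(2-t)^2(1+2t)$. Since
$$(\omega'u-\omega v)'=\omega''u+(\omega-\omega')G,$$
we obtain
$$\int_0^2\big\langle\omega''e_{-1}+(\omega-\omega')\mathbf h,\,G\big\rangle\,dt=4\langle\mathbf h,v(0)-u(0)\rangle>14.4 .$$
Here we used $\langle\mathbf h,u(0)\rangle=-2.5\eta$ and $\langle\mathbf h,v(0)\rangle>2.47$.

The squared norm of the test vector, integrated over $[0,2]$, is
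$$104-\tfrac{752}{15}M+\tfrac{5552}{105}(M^2+2D^2)<271 .$$
Therefore $I>14.4^2/271>0.76$, which contradicts $I<0.6$. The theorem is proved. ∎

### C. Strongly damped cells

Some hypothesis is needed in part 3. Suppose that $D<D_c$ and
$$\sigma\ge\max(m_1,m_2)+2D+2\sqrt\beta .$$
Then (1) is cooperative in the variables $(-y_n,\ x_n+y_n/\sqrt\beta)$. Comparison with spatially uniform solutions places any travelling front below $P^+$. At a given time, the front then lies below a small uniform perturbation of a distant translate of the stable pinned front. It stays below the solution that starts there, so it cannot travel.

For the standard diode, there is therefore no coexistence below $D_c$ when $\beta=\sigma\ge9$.

## VI. Conclusions

In the standard MLC chain, the pinned front remains stable until it meets a break point of the diode at $D_c=450/961$. Travelling fronts exist for all larger couplings, and also on an interval of smaller ones, with speeds bounded away from zero near $D_c$. Sustained propagation thus requires neither the instability nor the absence of the pinned front. The same coexistence and speed gap occur in every array with an oscillating wake.

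These results also apply to plane fronts in the square array with coupling in $x$ alone. Along an axis the equations reduce to (1), and along a diagonal to (1) with $D$ replaced by $2D$.

The constants $\delta$ and $c_0$ come from compactness and are not explicit. The simulations of Muruganandam *et al.* suggest that the coexistence interval extends down to about $D=0.4$. We have not proved stability of the travelling fronts, and we have not treated external forcing or the range $\beta>\sigma^2$.

## Appendix: Proof of (12)

Put $\xi=u_0$, and let $u^\circ$ be $u$ with $u_0$ replaced by 0. Define $\mathcal N^2=\langle u^\circ,(1-D\Delta)u^\circ\rangle$. Minimization over the remaining cells gives
$$\mathcal N^2\ge(1+D+k(1))(u_{-1}^2+u_1^2)\ge1.815\,(u_{-1}^2+u_1^2),$$
$$\mathcal N^2\ge(1+2k(1))u_n^2\ge1.695\,u_n^2\qquad(n\ne0).$$

Consider the neighbourhood of $S$
$$\Omega=\{\xi<2.5,\ \ u_{-1}>-0.82,\ \ \mathcal N<1.5\}.$$
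On $\bar\Omega$ we have $|u_n|<1.16$ for $n\ne0$. So the cells $n\le-2$ are in the right segment, and $\langle\psi,f\rangle\ge-2.5\cdot0.22\,\psi_{-1}$. If the orbit stays in $\bar\Omega$ after time $t$, then (11) and the boundedness of $q$ give
$$q(t)\le0.55\,\psi_{-1}(1+\lambda)/\lambda<0.21 .$$

Suppose that $q(t)>0.21$. Since the orbit converges to $S$, it has a last time after $t$ on $\partial\Omega$, and $q\le0.21$ at that time. As $E$ is nonincreasing, it suffices to show that $E>0.55$ on $\partial\Omega\cap\{q\le0.21\}$.

On $\bar\Omega$ we have $w_n(u_n)\ge u_n^2/2$ for $n\ne0$, because
$$2.5-3.75(1-0.43/1.16)^2>1,\qquad 1.25-2.5(0.22/0.82)^2>1 .$$
Hence
$$E\ge\tfrac12\mathcal N^2+w_0(\xi)+D\xi^2-D\xi(u_{-1}+u_1)+\tfrac12\|v\|^2 .$$

If $\xi\le0$, then $w_0=1.25\xi^2$, and $\mathcal N^2\ge1.22$ on $\partial\Omega$. So
$$E\ge\tfrac12\mathcal N^2+1.718\,\xi^2-0.492|\xi|\mathcal N\ge0.464\,\mathcal N^2>0.56 .$$

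If $\xi>0$, then $w_0=-0.625\xi^2$. Using $\|v+0.85\xi\psi\|^2\ge0$ and $q\le0.21$, we find
$$E\ge\tfrac12\mathcal N^2+0.263\,\xi^2-\xi(0.18+\mathcal L),\qquad \mathcal L=D(u_{-1}+u_1)-0.85\lambda\langle\psi,u^\circ\rangle .$$
The coefficients of $u_{-1}$ and $u_1$ in $\mathcal L$ lie in $(0.321,0.322)$ and $(0.370,0.371)$. The other cells contribute at most $0.03\mathcal N$ in absolute value. Thus $|\mathcal L|\le0.395\mathcal N$. There are three parts of the boundary.

- If $\xi=2.5$, minimizing over $\mathcal N$ gives $E>0.70$.
- If $\mathcal N=1.5$, minimizing over $\xi$ gives $E\ge1.125-0.7725^2/1.052>0.55$.
- If $u_{-1}=-0.82$, then $0.18+\mathcal L\le0.371|u_1|$. So $E\ge0.61+0.907u_1^2+0.263\xi^2-0.371\xi|u_1|\ge0.61$.

This proves (12). ∎
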